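# Stable and unstable K-theory of pseudodifferential operators on manifolds with periodic ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melo and Silva proved that the C\*-algebra of semi-periodic pseudodifferential operators on $\mathbb R$ has $K_0\cong\mathbb Z$ and $K_1\cong\mathbb Z^2$. We determine the K-theory of the corresponding algebra on every manifold with finitely many periodic ends. This gives a closed formula for all cylinders $\mathbb R\times B$, previously known when $B$ is a point or a circle. We also classify projections and families of invertible operators without stabilization, in a sharp range of ranks. For the algebra of Melo and Silva we find the weak homotopy type of every group $GL_r$.

## 1. Introduction

### Known results

Let $B$ be a closed connected Riemannian manifold and let $\Lambda=(1-\Delta)^{-1/2}$ on $\mathbb R_t\times B$. Melo [M1] introduced the C\*-algebra $\mathfrak A_B$ on $L^2(\mathbb R\times B)$ generated by:

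- multiplications by $C^\infty(B)$, by $C[-\infty,+\infty]$ and by $e^{it}$;
- $\Lambda$ and the operators $D\Lambda$, where $D$ is $\partial_t$ or a vector field on $B$.

The main theorem of Melo and Silva [MS] says that $(K_0,K_1)\cong(\mathbb Z,\mathbb Z^2)$ when $B$ is a point. Their paper raises the problem of general $B$. Hess [He] obtained $(\mathbb Z^5,\mathbb Z^4)$ for $B=S^1$. For general $B$, Melo [M2] computed the K-theory of the kernel of the principal symbol and identified one of the two boundary maps with a pair of Atiyah–Singer indices. He records the groups $K_*(\mathfrak A_B)$ as known for the point and the circle.

More recently, Savin and Zhuikov [SZ] found normal forms, up to stable homotopy, for invertible periodic operators on $\mathbb R\times S^1$. Taylor [Ty] computed the homotopy groups of the invertible *smoothing* perturbations of the identity on a manifold with one periodic end. For operators whose limits are translation invariant, see Melrose–Nistor [MN], Moroianu [Mo] and Rochon [Ro].

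### Setting

For $j=1,\dots,N$, with $N\ge1$, let $W_j$ be a closed connected Riemannian manifold of dimension $d\geq1$. Let $\widetilde W_j$ be a connected infinite cyclic cover with deck generator $\tau_j$. Choose a smooth $h_j:\widetilde W_j\to\mathbb R$ with $h_j\circ\tau_j=h_j+1$ and with $0$ as a regular value.

Let $M$ be a connected Riemannian $d$-manifold without boundary which is the union of a compact set and disjoint closed subsets $M_j$ isometric to $\{h_j\ge0\}$. This is a manifold with periodic ends in the sense of Taubes [Tb]. It need not be orientable or of finite topological type. "Far out" means "on $\{h_j\ge c\}$ for some $c$".

Let $\chi_j$ be a smooth real function supported in the interior of $M_j$ and equal to $1$ far out. Let $\mathcal A^m$ consist of the operators
$$P=P_c+\sum_j\chi_jP_j\chi_j ,$$
where $P_c$ and the $P_j$ are classical pseudodifferential operators of order $m$, the kernel of $P_c$ is compactly supported, and $P_j$ is properly supported and $\tau_j$-invariant on $\widetilde W_j$. Let $A=A(M)$ be the norm closure of $\mathcal A^0$ on $L^2(M)$. Lemma 5 shows that $A(\mathbb R\times B)=\mathfrak A_B$.

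The symbol space is the compact metrizable space
$$\Sigma=S^*M\sqcup S^*W_1\sqcup\dots\sqcup S^*W_N .$$
It is defined by letting $C(\Sigma)$ be the uniform closure of the continuous functions on $S^*M$ that are periodic far out in every end. Each $S^*W_j$ has its canonical orientation. Put
$$\eta_j=[dh_j]\in H^1(W_j),\qquad \mathrm{Td}_j=\mathrm{Td}(TW_j\otimes\mathbb C),$$
$$L_0=\mathbb Z^N,\qquad L_1=\Big\{n\in\mathbb Z^N:\sum n_j=0\Big\}.$$
Indices of $K$ and $L$ are read modulo $2$. For $x\in K^i(\Sigma)$, $i\in\{0,1\}$, set
$$I(x)_j=\int_{S^*W_j}\mathrm{ch}(x)\,\eta_j^{\,1-i}\,\mathrm{Td}_j .$$

### New results

**Theorem A.** For $i=0,1$ the principal symbol $\sigma$ gives a split exact sequence
$$0\to K_i(A)\xrightarrow{\ \sigma_*\ }K^i(\Sigma)\xrightarrow{\ I\ }L_{i+1}\to0 .$$

**Corollary B.** Let $b_+$ and $b_-$ be the sums of the even and of the odd Betti numbers of $B$. Let $F$ be the torsion subgroup of $K^0(B)\oplus K^1(B)$. Then
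$$K_0(\mathfrak A_B)\cong\mathbb Z^{2b_++4b_--1}\oplus F^3,\qquad K_1(\mathfrak A_B)\cong\mathbb Z^{4b_++2b_--2}\oplus F^3 .$$

The point and the circle give the groups of Melo–Silva and of Hess. For $B=\mathbb{RP}^2$ the groups are $\mathbb Z\oplus(\mathbb Z/2)^3$ and $\mathbb Z^2\oplus(\mathbb Z/2)^3$.

The next theorem removes stabilization. The *rank* of a projection over $A$, or of a class in $K_0(A)$, is the rank of its symbol. For a map $a:S^k\times\Sigma\to U(r)$ equal to $1$ on $\{*\}\times\Sigma$, put
$$I_k(a)_j=\int_{S^k\times S^*W_j}\mathrm{ch}(a)\,\eta_j^{\,\epsilon}\,\mathrm{Td}_j,\qquad \epsilon\in\{0,1\},\quad \epsilon\equiv k \pmod 2 .$$

**Theorem C.**

1. For $r\ge d$, the map $p\mapsto[p]$ is a bijection from the Murray–von Neumann classes of rank $r$ projections over $A$ onto the elements of rank $r$ in $K_0(A)$.
2. For all $r\ge1$ and $k\ge0$ there is an exact sequence
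$$\pi_{k+1}C(\Sigma,U(r))\xrightarrow{I_{k+1}}L_{k+1}\to\pi_kGL_r(A)\xrightarrow{\sigma_*}\pi_kC(\Sigma,U(r))\xrightarrow{I_k}L_k .$$
The map $\sigma_*$ is injective if $r\ge d+\lceil k/2\rceil$.
3. Suppose that the rational Pontryagin classes of all $W_j$ vanish. If $1\le r<d+\lceil k/2\rceil$, then $\ker\sigma_*\cong L_{k+1}$. If $1\le r<d$, then infinitely many inequivalent projections have class $r[1]$.

In particular, for $r\ge d$, two invertible $r\times r$ operators are homotopic through invertibles exactly when their symbols are homotopic. By part 3, the bounds are sharp for every $d$ and $k$, already on cylinders over tori.

**Theorem D.** Let $\mathfrak A$ be the algebra of Melo and Silva. Every projection over $\mathfrak A$ with nonzero symbol is equivalent to exactly one identity matrix $1_r$. For every $r\ge1$ there is a weak homotopy equivalence
$$GL_r(\mathfrak A)\simeq \mathrm{Map}\big(S^1\vee S^1,\ U(r)\times\Omega(U/U(r))\big),$$
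where $U$ is the stable unitary group and the maps are unbased.

For example, the groups $\pi_kGL_1(\mathfrak A)$, $k\geq0$, are $\mathbb Z^2,\mathbb Z^3,\mathbb Z,\mathbb Z^2,\mathbb Z,\mathbb Z^2,\dots$.

On cylinders, periodicity can also be dropped. Let $\mathcal S$ be the norm closure of the properly supported, $\mathbb R^n$-invariant classical operators of order $0$ on $\mathbb R^n\times B$, $n\geq1$. Let $\mathcal C$ be any unital translation-invariant C\*-algebra of bounded uniformly continuous functions on $\mathbb R^n$, for example the almost periodic functions or, for $n=1$, the semi-almost periodic ones. Let $A(\mathcal C,B)$ be the C\*-algebra generated by $\mathcal C$ and $\mathcal S$.

**Theorem E.** Put $G_i=K^i(B)\oplus\widetilde K_{i+n-1}(B)$, where $\widetilde K_*$ is reduced K-homology. There is an exact sequence, whose maps have degrees $0$ and $1$,
$$0\to K_*(\mathcal C)\otimes G_*\to K_*(A(\mathcal C,B))\to\mathrm{Tor}(K_*(\mathcal C),G_*)\to0 .$$

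Theorem E is an application of Rieffel's deformation theory. When $B$ is a point it is essentially known, from Connes' Thom isomorphism and Baaj's pseudodifferential extension [Ba].

The main step is Proposition 4, which realizes every possible index by a symbol of the smallest possible size. Applying the families index theorem to flat line bundles is an idea of Lusztig [Lu]. The symbol fibration is used on closed manifolds in [Sc] and [Ro]. Standard operator K-theory is taken from [Bl].

## 2. Structure of the algebra

Let $E$ be the closure of $\mathcal A^{-1}$. Write $\mathcal K$ for the compact operators, $\mathbb T$ for the unit circle, and $\mathcal T$ for the Toeplitz algebra on $\ell^2(\mathbb N)$. Define the unital C\*-algebra
$$\mathcal R=\mathcal K(\ell^2(\mathbb N)^N)+\mathcal T\oplus\dots\oplus\mathcal T .$$

Put $H_j=L^2(\{0\le h_j<1\})$. Then $L^2(\widetilde W_j)=\ell^2(\mathbb Z)\otimes H_j$ and $L^2(M_j)=\ell^2(\mathbb N)\otimes H_j$. For $P\in\mathcal A^0$, the operator $P_j$ is a finite sum $\sum_nV^n\otimes P_{j,n}$, where $V$ is the bilateral shift. Set
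$$\gamma_j(P)(z)=\sum_nz^nP_{j,n},\qquad z\in\mathbb T .$$
The operators $P$ and $P_j$ agree on functions supported far out. Hence $P\mapsto P_j$ is a contractive \*-homomorphism, and $\gamma_j$ extends to $A$.

**Lemma 1.**

1. There is an exact sequence $0\to E\to A\xrightarrow{\sigma}C(\Sigma)\to0$.
2. $E\cong\mathcal R\otimes\mathcal K$, and the smoothing operators in $\mathcal A^{-1}$ are dense in $E$.
3. The maps $\gamma_j:E\to C(\mathbb T)\otimes\mathcal K$ identify $K_i(E)$ with $L_i\subset\mathbb Z^N=K^i(\mathbb T)^N$.

*Proof.* (1) The principal symbol maps $\mathcal A^0$ onto the smooth functions on $S^*M$ that are periodic far out, with kernel $\mathcal A^{-1}$. The usual local estimate gives $\sup|\sigma(P)|\le\|P\|$, so $\sigma$ extends to $A$ and vanishes on $E$. If $c>\sup|\sigma(P)|$, then $c^2-|\sigma(P)|^2=|\sigma(P')|^2$ for some $P'\in\mathcal A^0$. Thus $c^2-P^*P$ is positive modulo $E$, and $\|P+E\|\le c$. So $A/E\to C(\Sigma)$ is isometric with dense range.

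(2) We claim that
$$E=\mathcal K(L^2M)+\bigoplus_j\mathcal T\otimes\mathcal K(H_j).$$
If $P_j$ has negative order, its blocks $P_{j,n}$ are compact, and $\chi_jP_j\chi_j$ differs from the compression of $P_j$ to $L^2(M_j)$ by a compact operator. This gives one inclusion.

Conversely, compactly supported smooth kernels are dense in $\mathcal K(L^2M)$. Operators $\kappa$ with smooth kernel compactly supported in $\{0<h_j<1\}^2$ are dense in $\mathcal K(H_j)$. The compression of $V^n\otimes\kappa$ to $L^2(M_j)$ is a smoothing operator in $\mathcal A^{-1}$. This proves the claim and the density statement.

Now absorb $L^2(M\setminus\bigcup M_j)$ into the first cell of the first end, and identify all cells with one Hilbert space, periodically after that first cell. The claim becomes $E\cong\mathcal R\otimes\mathcal K$.

(3) The index map $\mathbb Z^N\to\mathbb Z$ of $0\to\mathcal K\to\mathcal R\to C(\mathbb T)^N\to0$ is minus the sum of the winding numbers. It is onto with kernel $L_1$, and the six-term sequence gives the result. ∎

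For cylinders, the structure and K-theory of $E$ are in [M1, M2].

## 3. The boundary maps

Let $\partial_k$ be the composite of stabilization with the K-theory boundary map:
$$\partial_k:\pi_kC(\Sigma,U(r))\to K_{k+1}(C(\Sigma))\to K_k(E)=L_k .$$

We use the families index theorem [AS, Theorem 5.1] in the following form. Consider a family of elliptic operators on a closed $d$-manifold $W$, parametrized by a compact space $Z$, whose symbol $b$ is an automorphism of a vector bundle. Then
$$\mathrm{ch}(\mathrm{index})=\pm\int_{S^*W}\mathrm{ch}(b)\,\mathrm{Td}(TW\otimes\mathbb C)\in H^*(Z;\mathbb Q).\tag{1}$$
Here $\mathrm{ch}(b)$ is the odd Chern character, and the sign depends only on $d$.

**Proposition 2.** $\partial_k=\pm I_k$, with a sign depending only on $d$ and $k$. The boundary maps $K^i(\Sigma)\to L_{i+1}$ are $\pm I$.

*Proof.* For $P\in\mathcal A^0$, the operator $\gamma_j(P)(z)$ is the action of $P_j$ on functions satisfying $u\circ\tau_j=z^{-1}u$. These are the sections of a flat line bundle on $W_j$. As $z$ varies, these bundles form a line bundle $\mathcal L$ on $\mathbb T\times W_j$ with
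$$\mathrm{ch}(\mathcal L)=1\pm\theta\,\eta_j,$$
where $\theta$ generates $H^1(\mathbb T;\mathbb Z)$. Thus $\gamma_j(P)$ is a family of classical operators on $\mathcal L$ with symbol $\sigma(P)|_{S^*W_j}$.

Let $a$ represent a class in $\pi_kC(\Sigma,U(r))$. After a small perturbation through invertibles, $a$ is the symbol of a finite sum $P(s)=\sum_l\varphi_l(s)P^{(l)}$, with $\varphi_l\in C^\infty(S^k)$, $P^{(l)}\in M_r(\mathcal A^0)$ and $P(*)=1$. Then $\gamma_j(P(s))(z)$ is an elliptic family over $S^k\times\mathbb T$ with symbol $a\otimes1_{\mathcal L}$.

By naturality of boundary maps, its index in
$$K^0(S^k\times\mathbb T,\{*\}\times\mathbb T)\cong\mathbb Z$$
is the $j$-th coordinate of $\partial_k[a]$. This integer is the value of the Chern character on $S^k\times\{1\}$ if $k$ is even, and on $S^k\times\mathbb T$ if $k$ is odd. Substituting $\mathrm{ch}(a)(1\pm\theta\eta_j)$ in (1) gives $\pm I_k(a)_j$ in both cases.

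For the last statement take $k=0$, and then $k=1$ with the Bott loop $s\mapsto sp+1-p$ of a projection $p$. ∎

For cylinders and $k=0$, this is the cohomological form of the index theorem of [M2].

Below, $\omega$ denotes a generator of the reduced integral cohomology of a sphere.

**Lemma 3.**

1. For each $j$ there is a map $f_j:\Sigma\to S^{2d-1}$ with $\int_{S^*W_i}f_j^*\omega=\pm\delta_{ij}$. It equals the base point outside an open set $O_j$ whose closure is homeomorphic to the product of a closed ball with $\mathbb N\cup\{\infty\}$.
2. For each $j\ge2$ there is a map $g_j:\Sigma\to S^{2d-2}$ such that $\int_{S^*W_i}g_j^*\omega\,\eta_i$ is $\pm1$ for $i\in\{1,j\}$ and $0$ otherwise.

*Proof.* (1) Take a small open ball in $S^*W_j$. Let $O_j$ be the union of this ball, one lift of it far out in $S^*M_j$, and all forward translates of that lift. Map each of these balls to $S^{2d-1}$ by the same collapse of its boundary, and map the rest of $\Sigma$ to the base point.

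(2) If $d=1$, then $M$ is a line, $N=2$, and $\Sigma$ has two components. Each component contains one of the two circles of each $S^*W_i$. Let $g_2:\Sigma\to S^0$ separate the components.

Let $d\ge2$. Then $S^*M$ and $S^*W_i$ are connected, oriented, and of dimension $2d-1\ge3$. The map $\pi_1(S^*W_i)\to\pi_1(W_i)\to\mathbb Z$ is onto. So there is an embedded circle $c_i\subset S^*W_i$ with $\int_{c_i}\eta_i=1$. Its normal bundle is orientable, hence trivial; choose a framing. The preimage of $c_i$ in $S^*\widetilde W_i$ is a single properly embedded framed line.

Take far-out rays of these lines in the ends $1$ and $j$, and join them by an arc in $S^*M$. By general position we obtain a properly embedded smooth line $\ell$. After reversing one framing vector of $c_j$ if necessary, the two framings extend across the arc.

All the data are periodic outside a compact set. Hence $\ell$ has a tubular neighbourhood of uniform small radius which is periodic far out. Its Pontryagin–Thom collapse $S^*M\to S^{2d-2}$ is periodic far out, so it extends to a map $g_j$ on $\Sigma$. For $i\in\{1,j\}$ the restriction of $g_j^*\omega$ to $S^*W_i$ is Poincaré dual to $\pm c_i$. On the other $S^*W_i$ the map $g_j$ is constant. ∎

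**Proposition 4.** Put $m=d+\lfloor k/2\rfloor$. If $r\ge m$, then $\partial_k$ is onto. If $r<m$ and the rational Pontryagin classes of all $W_j$ vanish, then $\partial_k=0$.

*Proof.* By Bott's theorem there is a based map $\beta:S^{2m-1}\to U(m)$ with $\mathrm{ch}(\beta)=\pm\omega$. Suppose that $r\ge m$, and regard $U(m)$ as a subgroup of $U(r)$.

For $k$ even, define
$$a_j:S^k\times\Sigma\xrightarrow{\mathrm{id}\wedge f_j}S^k\wedge S^{2d-1}=S^{2m-1}\xrightarrow{\beta}U(r).\tag{2}$$
The class $\mathrm{ch}(a_j)$ has top degree on $S^k\times S^*W_i$, so only the constant term of $\mathrm{Td}_i$ contributes to $I_k$. Thus $\partial_k[a_j]=\pm\varepsilon_j$, where $\varepsilon_1,\dots,\varepsilon_N$ is the standard basis of $L_0$.

For $k$ odd, use $g_j$ and $S^k\wedge S^{2d-2}=S^{2m-1}$ instead. The same computation gives $\pm\varepsilon_1\pm\varepsilon_j$. This vector lies in $L_1$, so it is $\pm(\varepsilon_1-\varepsilon_j)$. These vectors generate $L_1$.

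For the second statement, $\mathrm{Td}_j=1$, so $I_k(a)$ involves only the component of $\mathrm{ch}(a)$ of degree $2m-1$. The class $\mathrm{ch}(a)$ is pulled back from the Chern character of the identity map of $U(r)$. The components of the latter are primitive, because $[uv]=[u]+[v]$ in $K^1$. The primitive elements of $H^*(U(r);\mathbb Q)$ have degree at most $2r-1<2m-1$. ∎

## 4. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* Apply Proposition 4 with $k=0,1$ and $r=d$. Both boundary maps of $0\to E\to A\to C(\Sigma)\to0$ are onto, and by Proposition 2 they are $\pm I$. The six-term sequence therefore breaks into the two stated sequences. They split because $L_0$ and $L_1$ are free. ∎

Note that the rank of a class in $K_0(A)$ is constant on $\Sigma$. For $d\ge2$ the space $\Sigma$ is connected. For $d=1$ the equation $I=0$ says that the ranks on the two components agree.

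The cylinder $\mathbb R\times B$ has two ends, both with $W_j=(\mathbb R/2\pi\mathbb Z)\times B$. Here $\Sigma=X\times Y$, where $Y$ is the sphere bundle of $\mathbb R\oplus T^*B$, and $C(X)$ is generated by $C[-\infty,+\infty]$ and $e^{it}$.

**Lemma 5.** $\mathfrak A_B=A(\mathbb R\times B)$.

*Proof.* The multiplication operators lie in $A$. Cut off the Fourier transform of $(1+s^2)^{-1/2}$ to write this function as $f_0+f_1$, where both terms are even, $\hat f_0$ is compactly supported, and $f_1$ is Schwartz.

By finite propagation speed, $f_0(\sqrt{-\Delta})$ is properly supported and agrees locally with the same function of the Laplacian of $(\mathbb R/c\mathbb Z)\times B$, for large $c$. By Seeley's theorem on complex powers it is classical of order $-1$. The function $f_1$ is a Schwartz limit of even functions with Fourier transform in $C_c^\infty$. Hence $f_1(\sqrt{-\Delta})$ and $Df_1(\sqrt{-\Delta})$ lie in $E$. So $\mathfrak A_B\subset A$.

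The symbols of the generators separate the points of $X\times Y$, so $\sigma(\mathfrak A_B)=C(\Sigma)$. It remains to show that $E\subset\mathfrak A_B$.

Put $D_t=-i\partial_t$. The operators $\Lambda$ and $D_t\Lambda^2$ are the functions $(1+\xi^2+\lambda)^{-1/2}$ and $\xi(1+\xi^2+\lambda)^{-1}$ of the commuting pair $(D_t,-\Delta_B)$. These functions generate $C_0(\mathbb R\times\mathrm{spec}(-\Delta_B))$. So $\mathfrak A_B$ contains $f(D_t)\otimes e$ for every $f\in C_0(\mathbb R)$, where $e$ is the projection onto the constants in $L^2(B)$. Multiplying by functions, we see that it contains
$$\varphi(t)f(D_t)\otimes\kappa\qquad(\varphi\in C(X),\ \kappa\in\mathcal K(L^2B)).$$

A smoothing operator in $\mathcal A^{-1}$ has kernel $\Phi(t,t-s)$ with $\Phi\in C_c(X\times\mathbb R,\mathcal K(L^2B))$. Approximate $\Phi$ uniformly by sums of elementary tensors with a common compact support. Schur's test shows that the operator lies in $\mathfrak A_B$. Lemma 1(2) finishes the proof. ∎

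We also need the following description of $X$. Let $X_m$ be the graph obtained from $\mathbb R$ by identifying $t\sim t+2\pi$ for $t\ge2\pi m$, and $t\sim t-2\pi$ for $t\le-2\pi m$. Then
$$C(X)=\varinjlim C(X_m),\qquad X_0=S^1\vee S^1 .\tag{3}$$
The quotient maps $X_{m+1}\to X_m$ are isomorphisms on $\pi_1$, hence homotopy equivalences.

*Proof of Corollary B.* By (3) and continuity of K-theory,
$$K^i(\Sigma)\cong K^i(Y)\oplus K^{i+1}(Y)^2 .$$
The bundle $Y\to B$ has the section $dt$, whose complement is homeomorphic to $T^*B$. By Poincaré duality in K-theory,
$$K^i(Y)\cong K^i(B)\oplus K^i_c(T^*B)\cong K^i(B)\oplus K_i(B).$$
By the universal coefficient theorem, $K_i(B)$ has the rank of $K^i(B)$ and the torsion of $K^{i+1}(B)$. So $K^0(Y)\cong\mathbb Z^{2b_+}\oplus F$ and $K^1(Y)\cong\mathbb Z^{2b_-}\oplus F$.

Theorem A gives $K^0(\Sigma)\cong K_0(A)\oplus\mathbb Z$ and $K^1(\Sigma)\cong K_1(A)\oplus\mathbb Z^2$. All these groups are finitely generated, so we may cancel the free summands. ∎

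## 5. Proof of Theorem C

Let $\mathcal M\supset A$ be the multiplier algebra of $E=\mathcal R\otimes\mathcal K$. Let $e_n\in E$ be the tensor product of $1$ with the standard projection of rank $n$. The $e_n$ form an approximate unit of $E$, and $1-e_n\sim1$ in $\mathcal M$. Call a projection over $A$ *large* if it is equivalent to $1$ over $\mathcal M$.

Let $p,q$ be projections over $A$, and let $a$ be a unitary isomorphism from the bundle $\sigma(p)$ to the bundle $\sigma(q)$. By excision, the relative class $(p,q,a)$ defines $\mathrm{ind}(a)\in K_0(E)$. This index has the following standard properties.

- It is additive under composition and direct sums.
- If $p=q$, it is the boundary of $[a+1-\sigma(p)]\in K^1(\Sigma)$.
- If $a$ lifts to a partial isometry $w=qwp$ over $\mathcal M$, it equals $[p-w^*w]-[q-ww^*]$.

The next lemma adapts Mingo's theory of Fredholm operators over a C\*-algebra [Mi].

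**Lemma 6.**

1. Suppose that $\sigma(p)$ has a nowhere vanishing section. Then $p$ is large, and there is a column $w$ over $A$ with $w^*w=1-e_n$ for some $n$ and $ww^*\le p$.
2. If $p$ and $q$ are large and $\mathrm{ind}(a)=0$, then $a=\sigma(v)$ for some $v$ over $A$ with $v^*v=p$ and $vv^*=q$.

*Proof.* (1) Lift a unit section to a column $x=px$ over $A$, so that $x^*x-1\in E$. For large $n$, the element $(1-e_n)x^*x(1-e_n)$ is invertible in $(1-e_n)A(1-e_n)$. The polar decomposition of $x(1-e_n)$ gives $w$. Hence $p\sim1\oplus p'$ over $\mathcal M$ for some projection $p'$. Kasparov's stabilization theorem says that the standard Hilbert $\mathcal R$-module absorbs every countably generated one, so $1\oplus p'\sim1$.

(2) Choose a lift $P=qPp$ of $a$ over $A$. Choose columns $s,t$ over $\mathcal M$ with $s^*s=t^*t=1$, $ss^*=p$ and $tt^*=q$. Then $T=t^*Ps$ is unitary modulo $E$.

As in (1), polar decomposition gives $w\in T+E$ with $w^*w=1-e_n$. The projection $f=1-ww^*$ lies in $E$, and $[e_n]-[f]=\mathrm{ind}(a)=0$. So $e_n\oplus e_m\sim f\oplus e_m$ for some $m$.

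The defect projections of $w(1-e_{n+m})$ are $e_{n+m}$ and $f+w(e_{n+m}-e_n)w^*$, which are therefore equivalent in $E$. Adding a partial isometry between them gives a unitary $u\in T+E$. Put $v=tus^*$. Then $v-P$ has entries in $E$, so $v$ has entries in $A$. ∎

*Proof of part 1.* The space $\Sigma$ is a countable union of closed $(2d-1)$-balls, so its covering dimension is $2d-1$. On such a compact metric space, a complex bundle of rank at least $d$ has a nowhere vanishing section, and stably isomorphic bundles of rank at least $d$ are isomorphic. For polyhedra this is [Hu, Chapter 9, §1]. The general case follows by writing the space as an inverse limit of polyhedra of dimension at most $2d-1$. In particular, every projection of rank at least $d$ is large.

Suppose that $[p]=[q]$ has rank $r\ge d$. Then there is a unitary isomorphism $a:\sigma(p)\to\sigma(q)$. We correct its index using the maps $a_j:\Sigma\to U(r)$ given by (2) with $k=0$.

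The map $a_j$ equals $1$ outside $O_j$. The bundle $\sigma(p)$ is trivial on $\overline{O_j}$, since that set is a ball times a totally disconnected compact space. A unitary trivialization turns $a_j$ into an automorphism $b_j$ of $\sigma(p)$, equal to the identity outside $O_j$. The maps $b_j+1-\sigma(p)$ and $a_j$ have the same class in $K_1(C_0(O_j))$. Hence $\mathrm{ind}(b_j)=\pm\varepsilon_j$.

After composing $a$ with powers of the $b_j$, we may assume that $\mathrm{ind}(a)=0$. Lemma 6(2) then gives $p\sim q$. This proves injectivity.

For surjectivity, write a class of rank $r\geq d$ as $[p]-m[1]$. By induction on $m$, it suffices to show that a projection $p$ of rank greater than $d$ has a subprojection equivalent to $1$ over $A$. Take $w$ from Lemma 6(1). The projection $p-ww^*$ has rank at least $d$, so it is large. Hence there is a column $y$ over $\mathcal M$ with $y^*y=e_n$ and $yy^*\le p-ww^*$. Since $y=ye_n$, its entries lie in $E$. Then $w+y$ is an isometry over $A$ whose range projection lies under $p$.

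*Proof of part 2.* The group $GL_r(A)$ deformation retracts onto the unitary group $U_r(A)$. For an ideal $J$, write
$$U_r(J)=U_r(A)\cap(1+M_r(J)).$$
The map $U_r(A)\to C(\Sigma,U(r))$ is a Serre fibration over a union of components, with fibre $U_r(E)$.

Since $E=\mathcal R\otimes\mathcal K$ is stable, the inclusion $U_r(E)\to U_\infty(E)$ is a weak equivalence. Thus $\pi_kU_r(E)=K_{k+1}(E)=L_{k+1}$. By naturality under stabilization, the connecting maps of the fibration are $\pm\partial_k$, which are $\pm I_k$ by Proposition 2.

The homotopy sequence gives the stated exactness, except at $\pi_0C(\Sigma,U(r))$. There it follows from Lemma 6(2) with $p=q=1_r$. Finally, Proposition 4 shows that $I_{k+1}$ is onto when $r\ge d+\lfloor(k+1)/2\rfloor=d+\lceil k/2\rceil$.

*Proof of part 3.* Below that bound, Proposition 4 gives $I_{k+1}=0$, so $\ker\sigma_*\cong L_{k+1}$.

Let $1\le r<d$. The projections $1_r\oplus e_n$ all have class $r[1]$, by Theorem A. Suppose that $v$ implements $1_r\oplus e_m\sim1_r\oplus e_n$. Then $\sigma(v)$ is a map $\Sigma\to U(r)$, and additivity of the index gives
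$$0=\partial_0[\sigma(v)]+[e_m]-[e_n].$$
Here $\partial_0=0$ by Proposition 4, and $[e_n]=(n,\dots,n)\in L_0$. So $m=n$. ∎

## 6. Proof of Theorem D

Here $d=1$, $A=\mathfrak A$ and $\Sigma=X\sqcup X$. By (3), $K^0(X)=\mathbb Z[1]$. So Theorem A gives $K_0(A)=\mathbb Z[1]$, and the statement about projections follows from Theorem C(1).

Let $J$ be the ideal of operators whose symbol vanishes on the second copy of $X$. Multiplication operators split the extension $0\to J\to A\to C(X)\to0$. Hence there is a homeomorphism
$$U_r(A)\cong U_r(J)\times C(X,U(r)),\tag{4}$$
and $K_*(A)\cong K_*(J)\oplus K^*(X)$. Both $K_*(A)$ and $K^*(X)$ are $(\mathbb Z,\mathbb Z^2)$. So $K_*(J)=0$, and $U_\infty(J)$ is weakly contractible.

The symbol on the first copy of $X$ gives a square
$$\begin{array}{ccc}U_r(J)&\longrightarrow&U_\infty(J)\\ \downarrow&&\downarrow\\ U_r(C(X))&\longrightarrow&U_\infty(C(X))\end{array}$$
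whose vertical maps are Serre fibrations. Let $a\in U_r(C(X))$. By Lemma 6(2), each of the two fibres over $a$ is nonempty exactly when $\partial_0[(a,1)]=0$. In that case the map between them is a translate of the weak equivalence $U_r(E)\to U_\infty(E)$.

The square is therefore homotopy cartesian. So $U_r(J)$ is weakly equivalent to the homotopy fibre of the bottom map.

Homotopy groups of unitary groups commute with inductive limits of C\*-algebras. By (3) we may therefore replace $X$ by $S^1\vee S^1$, both in the bottom map and in (4). The homotopy fibre of $U(r)\to U$ is $\Omega(U/U(r))$, so
$$U_r(J)\simeq\mathrm{Map}\big(S^1\vee S^1,\Omega(U/U(r))\big).$$
Together with (4), this proves the theorem. ∎

## 7. Proof of Theorem E

**Step 1: $K_i(\mathcal S)\cong G_i$.** This is a computation for the suspended algebra of [MN, Mo]; we include an argument. Let $Y$ now be the sphere bundle of $\mathbb R^n\oplus T^*B$. The Fourier transform in $\mathbb R^n$ gives the symbol sequence
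$$0\to C_0(\mathbb R^n)\otimes\mathcal K(L^2B)\to\mathcal S\to C(Y)\to0 .$$
The K-theory of the ideal is a single copy of $\mathbb Z$, in degree $n$.

Apply the construction of $\gamma_j$ with the lattice $\mathbb Z^n$ as deck group. It turns $\mathcal S$ into families of operators on $(\mathbb R^n/\mathbb Z^n)\times B$ parametrized by $\mathbb T^n$, and maps the ideal into $C(\mathbb T^n)\otimes\mathcal K$. The Chern character of the line bundle is now $\prod_l(1\pm\theta_l\,dt_l)$. As in Proposition 2, formula (1) shows that the composite
$$K^{n+1}(Y)\xrightarrow{\ \partial\ }\mathbb Z\to K^n(\mathbb T^n)\xrightarrow{\int\mathrm{ch}}\mathbb Z$$
is $x\mapsto\pm\int_Y\mathrm{ch}(x)\,\mathrm{Td}(TB\otimes\mathbb C)$.

We have $\dim Y\equiv n+1\pmod2$, and the Bott class of a top-dimensional ball in $Y$ is sent to $\pm1$. So $\partial$ is onto. As in the proof of Corollary B,
$$K^i(Y)\cong K^i(B)\oplus K_{i+n-1}(B).$$
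Cancelling one copy of $\mathbb Z$ in degree $n+1$ gives $K_i(\mathcal S)\cong G_i$.

**Step 2: $K_*(A(\mathcal C,B))\cong K_*(\mathcal C\otimes\mathcal S)$.** The Fourier transform realizes $\mathcal S$ as an algebra of bounded functions of $\xi\in\mathbb R^n$ with values in the operators on $L^2(B)$. Translation in $\xi$ is conjugation by $e^{i\eta\cdot t}$, and so preserves $\mathcal S$. It is pointwise norm continuous, because $[t_l,P]$ is bounded for properly supported invariant $P$ of order $0$.

Thus $\mathcal D=\mathcal C\otimes\mathcal S$ is an algebra of operator-valued functions on $\mathbb R^{2n}$, with a continuous translation action $\alpha$. Let $\mathcal D^\infty$ be its space of smooth vectors. Rieffel's deformation $\mathcal D'$ is a C\*-completion of $\mathcal D^\infty$ equipped with the Moyal product. We use two of his results:

- $\alpha$ extends to a continuous action on $\mathcal D'$ whose smooth vectors are exactly $\mathcal D^\infty$ [R1, Theorem 7.1];
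- $K_*(\mathcal D')\cong K_*(\mathcal D)$ [R2].

Weyl quantization $\mathrm{Op}$ is an injective, $\alpha$-covariant \*-homomorphism on $\mathcal D^\infty$ for the Moyal product. By the Calderón–Vaillancourt theorem it is continuous from the Fréchet topology to the operator norm on $L^2(\mathbb R^n\times B)$. Smooth vectors form a spectrally invariant subalgebra, so $\mathrm{Op}$ extends to $\mathcal D'$. The kernel of the extension is a closed invariant ideal with no nonzero smooth vector, so it is zero.

Kohn–Nirenberg quantization is the composite of $\mathrm{Op}$ with the automorphism of the Fréchet space $\mathcal D^\infty$ given by the oscillatory integral
$$f\mapsto\pi^{-n}\iint e^{\pm2is\cdot\eta}\,\alpha_{(s,\eta)}f\,ds\,d\eta ;$$
the opposite sign gives the inverse. Kohn–Nirenberg quantization sends $c\otimes P$ to the product $cP$. Tensor products of smooth vectors of $\mathcal C$ and $\mathcal S$ span a dense subspace of $\mathcal D^\infty$. Hence the C\*-algebra $\mathrm{Op}(\mathcal D')$ is the closed span of the products $cP$, and so equals $A(\mathcal C,B)$.

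**Step 3.** The algebra $\mathcal S$ is separable and of type I. The Künneth theorem [Bl, Theorem 23.1.3] therefore gives an exact sequence
$$0\to K_*(\mathcal C)\otimes K_*(\mathcal S)\to K_*(\mathcal C\otimes\mathcal S)\to\mathrm{Tor}(K_*(\mathcal C),K_*(\mathcal S))\to0 .$$
By Steps 1 and 2, this is the stated sequence. ∎
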